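# The Dynamic Exponent of Slaved Coarsening in Anchored Ferronematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-dimensional ferronematics have suggested that domains grow as $t^{1/2}$, grow as $t^{1/3}$, or stop growing, depending on the magneto-nematic coupling. We analyze the same equations rigorously in a cell of size $R$ with uniformly anchored walls. We prove that: (i) from every initial state, both components, including a slaved one, order within a time $CR^2\ln^2R$, for symmetric, asymmetric and one-way coupling; (ii) the dynamic exponent $z=2$ is exact, and for two-way coupling the longest half-life of the excess free energy is of order exactly $R^2\ln R$; (iii) at the mesh size of the simulations, standard discretizations pin sub-domains that must disappear in the continuum.

---

Nematic liquid crystals flow like liquids while their molecules share a common axis. Brochard and de Gennes proposed making this axis sensitive to magnetic fields by suspending magnetic particles in the fluid [1]. Such *ferronematics* were later realized with a spontaneous magnetization [2]. They have two coupled order parameters, the nematic tensor $\mathbf Q$ and the magnetization $\mathbf M$.

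Vats, Banerjee and Puri simulated the coarsening of this system after a quench [3,4]. They found that an ordering component can *enslave* one that is above its own critical temperature. They also reported [3] two departures from the usual non-conserved law $L(t)\sim t^{1/2}$. For symmetric coupling the domain size grew as $t^{1/3}$. When the nematic drove the magnetization without feedback, the magnetic length saturated in a sub-domain morphology. By contrast, scaling arguments for the planar XY model give $L\sim(t/\ln t)^{1/2}$ [5], as do recent simulations of a single-field nematopolar model [6]. Rigorous work on ferronematic defects has concentrated on equilibrium [7].

A dynamic exponent can be defined without fitting. One fixes the ordered phase on the boundary of a cell of size $R$ and asks for the longest time $t\sim R^z$ needed to order the interior. This is the form in which Lifshitz's law has been proved for the zero-temperature Ising model [8]. For a single Ginzburg-Landau field, a virial identity shows that all vortices eventually disappear [9]. For a quench, whose energy is of order $R^2$, that identity alone guarantees a defect-free instant only by $t\sim R^4$, so it cannot separate $z=2$ from $z=3$. The time scale $R^2\ln R$ is known for the motion of a bounded or slowly diverging number of vortices [10,11]. A quenched ferronematic, however, can contain of order $R^2$ vortices, as well as domain walls. Can the coupling make such a state relax more slowly than a single vortex pair?

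We obtain three results for the anchored cell.

(i) Every initial state orders by $t=CR^2\ln^2R$.

(ii) Some states keep their defects until $t=cR^2\ln R$, so $z=2$. For two-way coupling, the upper and lower bounds on the half-life of the free energy agree, including the logarithm. To our knowledge, the upper bound is new even for the uncoupled XY model.

(iii) Result (i) fails on a grid with the spacing used in [3].

Write $Q=Q_{11}+iQ_{12}$ and $M=M_1+iM_2$. The dimensionless equations of [3] are

$$\Gamma^{-1}\partial_tQ=\sigma_NQ-|Q|^2Q+l\nabla^2Q+c_1M^2,\tag{1}$$

$$\partial_tM=\sigma_MM-|M|^2M+\nabla^2M+c_2Q\bar M.\tag{2}$$

Each sign $\sigma$ is $+1$ below the critical temperature of its component and $-1$ above it. Cases 1, 2 and 3 of [3] are $(\sigma_N,\sigma_M)=(-1,1)$, $(1,-1)$ and $(1,1)$. We allow all $l,\Gamma>0$ and all $c_1,c_2\ge0$, with one restriction. In Case 2 we take $c_2=0$ or $c_2>1$, the latter being the range in which nematic order destabilizes $M=0$. This includes every case simulated in [3] (Table I). We call the coupling *two-way* if $c_1c_2>0$ and *one-way* otherwise.

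| Coupling | Growth reported in [3] | Ordering time this suggests |
|---|---|---|
| $c_2=0$ | $t^{1/2}$ | $R^2$ |
| $c_1=0$, Case 1 | $t^{1/2}$ | $R^2$ |
| $c_1=0$, Cases 2 and 3 | magnetic length saturates | infinite |
| $c_1=c_2$ | $t^{1/3}$ | $R^3$ |

*Table I. Numerical findings at $l=\Gamma=1$. Theorems 1 and 2 give $R^2$, up to logarithms, in every row.*

The uniform ordered state is $(Q,M)=(q,m)$. Here $q$ is the largest nonnegative root of

$$p(q)=q^3-\sigma_Nq-c_1(\sigma_M+c_2q)_+,\tag{3}$$

and $m=(\sigma_M+c_2q)_+^{1/2}$, with $x_+=\max(x,0)$.

The cell is $\Omega=R\Omega_1$, where $\Omega_1$ is a smooth bounded domain containing the unit disc. We assume $x\cdot\nu>0$ on its boundary, $\nu$ being the outward normal. Any smooth convex shape will do. Anchoring means $(Q,M)=(q,m)$ on $\partial\Omega$. Throughout, $R\ge R_0$, and the positive constants $c,C,R_0$ depend only on $\Omega_1$ and the parameters in Eqs. (1)-(2). They do not depend on the initial state.

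For two-way coupling, set $\kappa=c_2/(2c_1)$ and

$$V=\kappa\Big(\frac{|Q|^4}{4}-\frac{\sigma_N|Q|^2}{2}\Big)+\frac{|M|^4}{4}-\frac{\sigma_M|M|^2}{2}-\frac{c_2}{2}\,\mathrm{Re}(\bar QM^2).$$

The dynamics is then a gradient flow of the excess free energy

$$E=\int_\Omega\Big[\frac{\kappa l}{2}|\nabla Q|^2+\frac12|\nabla M|^2+V-\min V\Big]dx.\tag{4}$$

Symmetric coupling is the value $\kappa=1/2$, and it brings no extra symmetry.

**Theorem 1.** *Every solution with bounded initial data satisfies*

$$\sup_\Omega\big(|Q-q|+|M-m|\big)\le CR^3\exp\Big(-\frac{ct}{R^2\ln R}\Big),\qquad t\ge1.\tag{5}$$

*For two-way coupling and anchored data of finite energy, also*

$$E(t)\le CE(0)\exp\Big(-\frac{ct}{R^2\ln R}\Big),\qquad t\ge0.\tag{6}$$

In Case 1 with $c_1>0$ we have $q>0$, and in Case 2 with $c_2>1$ we have $m>0$. Theorem 1 therefore proves that the slaved component orders and co-aligns with its master, whatever the initial state.

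**Theorem 2.** *There is a solution that contains a vortex-antivortex pair for all $t\le cR^2\ln R$. For two-way coupling it satisfies $E(t)\ge E(0)-C>E(0)/2$ during this time.*

Let $t_{\rm ord}$ be the least time after which all solutions stay uniformly within a small fixed tolerance of $(q,m)$. For two-way coupling, let $t_{1/2}$ be the least time by which every solution has lost half its excess energy. The theorems give

$$cR^2\ln R\le t_{1/2}\le CR^2\ln R,\qquad cR^2\ln R\le t_{\rm ord}\le CR^2\ln^2R.\tag{7}$$

The proof of Theorem 1 starts from the virial identity of [9]. In two dimensions this controls only the potential energy, which lies mainly in cores and walls. Our main estimate shows that the elastic energy can exceed it by at most a factor of order $\ln R$, unless the state is dissipating quickly or straining the boundary. The estimate holds for any number and arrangement of defects. Unequal diffusion constants, $\Gamma l\ne1$, spoil the virial identity, and we restore it with a correction term.

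We turn to the grid. The arrested morphology shown in [3] is for Case 3 with $c_1=0$, $c_2=4$, $\Delta x=1$ and $\Delta t=0.01$. In an aligned nematic, a magnetic wall then has width $\sqrt{2/5}\approx0.63$, which is less than one mesh spacing. Unresolved fronts are known to pin [12], and here a whole sub-domain does.

**Proposition 3.** *At these parameters, use the Euler scheme with the five-point or the isotropic nine-point Laplacian. Let $Q\equiv1$, and let $M$ be real with $|M|\le\sqrt5$. If initially $M=-\sqrt5$ on an interior $9\times9$ block, then $M\le-0.87\sqrt5$ on its central $5\times5$ block at all times, whatever the surroundings.*

Thus $t_{\rm ord}=\infty$ on this grid, while Eq. (7) holds in the continuum.

What does this imply for the growth law? Make the usual finite-size scaling assumption that a cell remains disordered while $L(t)$ is below a small fixed fraction of $R$. Then Eq. (7) gives $t\le CL^2\ln^2L$, or

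$$L(t)\ge c\,t^{1/2}/\ln t .$$

Under this assumption, neither $t^{1/3}$ growth nor saturation can be asymptotic. Either would require order to spread from the walls over a second length much larger than $L(t)$.

The theorems do not use this assumption. They also do not directly bound the correlation length in a periodic cell, where no estimate like Eq. (5) can hold because $Q=M=0$ is stationary. Proposition 3 makes pinning a plausible cause of the reported anomalies, but does not prove that it caused them. The remaining factor $\ln R$ in $t_{\rm ord}$ is open.

For experiments, Eq. (7) suggests comparing shallow wells of different sizes with uniformly anchored sides. Within this model, which omits flow, noise and dipolar fields, the coupling changes the prefactor of the longest ordering time but not its exponent. For simulations, it suggests repeating the strong-coupling runs on a finer mesh.

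The Supplementary Material contains the proofs.

**References**

[1] F. Brochard and P. G. de Gennes, J. Phys. (France) **31**, 691 (1970).

[2] A. Mertelj, D. Lisjak, M. Drofenik and M. Čopič, Nature **504**, 237 (2013).

[3] A. Vats, V. Banerjee and S. Puri, EPL **128**, 66001 (2019); arXiv:1909.05835.

[4] A. Vats, V. Banerjee and S. Puri, arXiv:2011.02184.

[5] B. Yurke, A. N. Pargellis, T. Kovacs and D. A. Huse, Phys. Rev. E **47**, 1525 (1993); A. D. Rutenberg and A. J. Bray, Phys. Rev. E **51**, 5499 (1995).

[6] F. Aprile, M. Semeraro and G. Gonnella, arXiv:2607.07656.

[7] G. Canevari, A. Majumdar, B. Stroffolini and Y. Wang, arXiv:2208.01586; G. Canevari, F. L. Dipasquale and B. Stroffolini, arXiv:2505.07506.

[8] H. Lacoin, arXiv:1102.3466; H. Lacoin, F. Simenhaus and F. L. Toninelli, arXiv:1112.3160.

[9] P. Bauman, C.-N. Chen, D. Phillips and P. Sternberg, Eur. J. Appl. Math. **6**, 115 (1995); K.-S. Chen, arXiv:1108.1949.

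[10] F.-H. Lin, Comm. Pure Appl. Math. **49**, 323 (1996); R. L. Jerrard and H. M. Soner, Arch. Ration. Mech. Anal. **142**, 99 (1998).

[11] S. Serfaty, J. Eur. Math. Soc. **9**, 177 and 383 (2007); M. Kurzke and D. Spirn, arXiv:1105.4781.

[12] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[13] F. Bethuel, H. Brezis and F. Hélein, *Ginzburg-Landau Vortices* (Birkhäuser, 1994).

[14] F. Bethuel, arXiv:2003.10189.

[15] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

## Supplementary Material

### A COMMON FORM FOR ALL COUPLINGS

*Uniform bounds.* Let $g(t)=(1+1/t)^{1/2}$, so that $g\ge1$ and $g'\ge-g^3/2$. Put $b^2=2+c_2a$, and take $a>q$ so large that $\Gamma(a^3-a-c_1b^2)\ge a$. Then $|Q|<ag$ and $|M|<bg$ for all $t>0$.

Indeed, both inequalities hold for small $t$ and on $\partial\Omega$. At a first interior contact, Eqs. (1)-(2) would give $\partial_t|Q|\le-ag^3<ag'$ or $\partial_t|M|\le-bg^3<bg'$, which is impossible. Hence solutions are global and smooth for $t>0$. For $t\ge1/2$ each field solves a heat equation with a uniformly bounded source. Interior and boundary estimates at unit scale then bound its gradient for $t\ge1$, uniformly in $R$ and the initial data.

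*The common form.* We reduce every case to systems for a real vector $u$,

$$Gu_t=\nabla^2u-W'(u)+f\ \text{ in }\Omega,\qquad u=u_*\ \text{ on }\partial\Omega,\tag{S1}$$

where $W'$ is the gradient of $W$ and the following hold.

- **(H1)** $W\ge0$ is smooth. Its zero set $\mathcal N$ contains $u_*$ and is either finite or a smooth simple closed curve. The Hessian $W''$ is positive definite normal to $\mathcal N$.
- **(H2)** $G$ is a constant positive diagonal matrix. If $\mathcal N$ is a curve with unit tangent $\tau$, then $\gamma=\tau\cdot G\tau$ is constant along it. If $\mathcal N$ is finite, $G$ is a scalar $\gamma$.
- **(H3)** $|u|+|\nabla u|\le C$.

*Two-way coupling.* Take $u=(\sqrt{\kappa l}\,Q,M)\in\mathbb R^4$, $W=V-\min V$ and $f=0$. The matrix $G$ equals $1/(\Gamma l)$ on the $Q$ components and $1$ on the $M$ components.

At fixed $|Q|$, the potential is minimized by $\arg Q=2\arg M$ and $|M|^2=(\sigma_M+c_2|Q|)_+$. The resulting function of $|Q|$ has derivative $\kappa p(|Q|)$. If $\sigma_M=1$, then $p$ is convex on $[0,\infty)$ and $p(0)<0$. In Case 2, $p<0$ on $(0,1]$ and $p$ is convex on $[1,\infty)$. In both situations $p$ has exactly one positive root $q$, with $p'(q)>0$ and $m>0$.

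So $\mathcal N$ is the curve $(Q,M)=(qe^{2i\theta},me^{i\theta})$. In the variables $(|Q|,|M|^2)$, the Hessian has second diagonal entry $1/2$ and Schur complement $\kappa p'(q)>0$. The relative angle $\arg Q-2\arg M$ decouples and has stiffness $c_2qm^2/2>0$. This proves (H1), and rotational invariance gives (H2).

*One-way coupling.* The master field is $M$ if $c_2=0$ and $Q$ otherwise. It obeys Eq. (S1) with $f=0$ and scalar $G$, and its $\mathcal N$ is the unit circle or the origin. The other field obeys Eq. (S1) with scalar $G$ and, up to an additive constant in $W$,

$$c_2=0:\quad lW=\tfrac14|Q|^4-\tfrac{\sigma_N}2|Q|^2-c_1m^2\,\mathrm{Re}\,Q,\qquad lf=c_1(M^2-m^2);$$

$$c_1=0:\quad W=\tfrac14|M|^4-\tfrac{\sigma_M}2|M|^2-\tfrac{c_2q}2\,\mathrm{Re}\,M^2,\qquad f=c_2(Q-q)\bar M.$$

In the first line, if $c_1m>0$, the only minimum is $q$, and $lW''$ has eigenvalues $2q^2+c_1/q$ and $c_1/q$. In the second, if $c_2q>0$, the minima are $\pm m$, with eigenvalues $2m^2$ and $2c_2$. Otherwise $W$ is the uncoupled potential. So (H1) and (H2) hold in each case.

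### TWO LEMMAS

Let $e=\frac12|\nabla u|^2+W(u)$ and $h=Gu_t-f=\nabla^2u-W'(u)$. Integrals and norms are over $\Omega$. Define

$$E=\int e,\quad w=\int W,\quad D=\int u_t\cdot Gu_t,\quad B=\oint(x\cdot\nu)|\partial_\nu u|^2,$$

$$P=w+B+R^2\big(D+\|f\|_2^2\big).$$

In particular $R^2\|h\|_2^2\le CP$.

Let $\rho=\mathrm{dist}(u,\mathcal N)$. By (H1) and (H3), $c\rho^2\le W\le C\rho^2$ and $|W'|\le C\rho$. If $\mathcal N$ is a curve, fix a thin tube $\rho<\rho_0$ in which the nearest point $\hat u\in\mathcal N$ depends smoothly on $u$, and put $\tau=\tau(\hat u)$ there. Outside the tube, or if $\mathcal N$ is finite, put $\tau=0$. Write $v^\perp=v-(\tau\cdot v)\tau$ and $N=\int\sum_j|(\partial_ju)^\perp|^2$.

**Lemma 1.** *At each time, $N\le CP$ and $E\le CP\ln R$.*

The proof uses the Hopf differential, a standard tool for static vortices [13]. For stationary systems with isolated wells, bounds on the energy by the potential appear in [14].

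*Proof.* Multiply $\nabla^2u=W'+h$ by $W'(u)$, which vanishes on $\partial\Omega$, and integrate:

$$\int\sum_jW''(\partial_ju,\partial_ju)=-\int|W'|^2-\int W'\cdot h\le\tfrac14\|h\|_2^2 .$$

By (H1), $W''(v,v)\ge c|v^\perp|^2-C\rho|v|^2$. Hence

$$N\le C\|h\|_2^2+C\int\rho|\nabla u|^2.\tag{S2}$$

Let $\zeta=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\omega=4\,\partial u\cdot\partial u$, with the dot product extended bilinearly. The tangential part of $\nabla u$ contributes $(\tau\cdot\partial_1u-i\tau\cdot\partial_2u)^2$ to $\omega$. The modulus of this term is the full squared tangential gradient. Therefore

$$|\nabla u|^2\le|\omega|+2\sum_j|(\partial_ju)^\perp|^2.\tag{S3}$$

This step uses that $\mathcal N$ has dimension at most one.

The equation gives $\bar\partial\omega=2\partial[W(u)]+2h\cdot\partial u$. Extend $W(u)$ and $h\cdot\partial u$ by zero, noting that the extension of $W(u)$ is Lipschitz. The Cauchy-Pompeiu formula gives $\omega=\omega_1+\omega_2+\omega_3$, where

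$$\omega_1=\frac2{\pi\zeta}*\partial[W(u)],\qquad\omega_2=\frac2{\pi\zeta}*(h\cdot\partial u),$$

and $\omega_3$ is the Cauchy integral of the boundary values of $\omega$.

The map $W(u)\mapsto\omega_1$ is a Fourier multiplier of modulus 2. The kernel $1/|\zeta|$ has integral at most $CR$ over $|\zeta|\le\operatorname{diam}\Omega$. On $\partial\Omega$ we have $|\omega|=|\partial_\nu u|^2$. With (H3), these facts give

$$\|\omega_1\|_2\le Cw^{1/2},\quad\|\omega_2\|_2\le CR\|h\|_2,\quad\|\omega_2\|_1\le CR\|h\|_2E^{1/2},\quad\|\omega_3\|_1\le CB.$$

Multiply Eq. (S3) by $\rho$, and use $\|\rho\|_2\le Cw^{1/2}$ and (H3):

$$\int\rho|\nabla u|^2\le Cw^{1/2}\big(\|\omega_1\|_2+\|\omega_2\|_2+N^{1/2}\big)+CB\le CP+C(PN)^{1/2}.$$

Together with Eq. (S2), this proves $N\le CP$.

It remains to bound $\|\omega_1\|_1$. Split the kernel with a smooth cutoff at a scale $\varepsilon<1$. The near part has $L^1$ norm at most $C\varepsilon$, and $|\nabla[W(u)]|\le C\rho|\nabla u|\le Ce$. In the far part, move the derivative onto the kernel. The differentiated kernel is bounded by $C|\zeta|^{-2}$ and supported in $|\zeta|\ge\varepsilon$. Thus

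$$\|\omega_1\|_1\le C\varepsilon E+Cw\ln(R/\varepsilon).$$

Integrating Eq. (S3) now gives

$$E\le C\varepsilon E+Cw\ln(R/\varepsilon)+C(PE)^{1/2}+CP.$$

Fixing a small $\varepsilon$ completes the proof. ∎

Let $T_{ij}=\partial_iu\cdot\partial_ju-e\delta_{ij}$ be the stress tensor. With summation over repeated indices, $\partial_iT_{ij}=h\cdot\partial_ju$ and $T_{ii}=-2W$.

**Lemma 2.** *Let $\phi(x)$ be smooth, with $0\le\phi\le CR^2$, $|\nabla\phi|\le CR$ and $|\partial_{ij}\phi|\le C$. There is a functional $A_\phi$ with $|A_\phi|\le CRE$ such that*

$$\frac d{dt}\Big(\gamma\int\phi e-A_\phi\Big)\le\int T_{ij}\partial_{ij}\phi-\frac12\oint\partial_\nu\phi\,|\partial_\nu u|^2+CR(DP)^{1/2}+CR\|f\|_2(P\ln R)^{1/2}.\tag{S4}$$

*Proof.* Put $X=\nabla\phi\cdot\nabla$ and $S=G-\gamma$. We have $e_t=\partial_j(u_t\cdot\partial_ju)-u_t\cdot h$ and $\gamma u_t=h+f-Su_t$. Dropping the term $-\gamma\int\phi\,u_t\cdot Gu_t\le0$ gives

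$$\gamma\frac d{dt}\int\phi e\le-\int h\cdot Xu+\int Su_t\cdot Xu+\int f\cdot(\gamma\phi u_t-Xu).$$

Integrating $\partial_iT_{ij}$ by parts turns the first term into the first two terms of Eq. (S4). By Lemma 1, the term containing $f$ is bounded by the last term of Eq. (S4). If $G$ is scalar, the proof is complete.

Otherwise $\mathcal N$ is a curve and $S\tau\cdot\tau=0$. Write the length of $\mathcal N$ as $2\pi\sqrt K$, and let $\sqrt K\,\theta(u)$ be the arclength coordinate of $\hat u$. Let $\chi(u)$ be a smooth cutoff supported in the tube and equal to 1 for $\rho\le\rho_0/2$. Define a one-form on $u$-space by

$$\alpha=\chi\,[S\tau\cdot(u-\hat u)]\,\sqrt K\,d\theta,$$

so that $|\alpha|\le C\rho$. On $\mathcal N$ we have $d\alpha(v,v')=(S\tau\cdot v)(\tau\cdot v')-(S\tau\cdot v')(\tau\cdot v)$, and therefore

$$Sv\cdot v'-d\alpha(v,v')=Sv\cdot v'^\perp+(\tau\cdot v)(S\tau\cdot v'^\perp).$$

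At a general point, the left side is thus at most $C|v|(|v'^\perp|+\rho|v'|)$ in modulus. By Lemma 1 and (H3),

$$\int Su_t\cdot Xu\le\int d\alpha(u_t,Xu)+CR(DP)^{1/2}.$$

Finally, $d\alpha(u_t,Xu)=\partial_t[\alpha(Xu)]-X[\alpha(u_t)]$. The second term integrates to $\int\nabla^2\phi\;\alpha(u_t)\le C(wD)^{1/2}$. The first integrates to $dA_\phi/dt$, where $A_\phi=\int\alpha(Xu)$. This functional satisfies $|A_\phi|\le CR\int\rho|\nabla u|\le CRE$. ∎

### PROOF OF THEOREM 1

Take $\phi=|x|^2/2$. The first two terms of Eq. (S4) become $-2w-B/2$. Define

$$F=\Lambda R^2E+\gamma\int\phi e-A_\phi .$$

For a large constant $\Lambda$, we have $cR^2E\le F\le CR^2E$. Also $dE/dt=-D+\int f\cdot u_t$.

Young's inequality gives $CR(DP)^{1/2}\le P/8+C'R^2D$. Choose $\Lambda\ge C'+1$. The terms containing $f$ are at most $P/8+CR^2\ln R\,\|f\|_2^2$. Using Lemma 1 in the second step,

$$\frac{dF}{dt}\le-\frac P4+CR^2\ln R\,\|f\|_2^2\le-\lambda F+CR^2\ln R\,\|f\|_2^2,\qquad\lambda=\frac c{R^2\ln R}.\tag{S5}$$

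If $f=0$, then $E(t)\le CE(1)e^{-\lambda t}$ for $t\ge1$. Since $E$ is nonincreasing, Eq. (6) follows. Moreover $E(1)\le CR^2$ by (H3).

For one-way coupling, apply this first to the master field. Poincaré's inequality shows that the forcing of the other field obeys $\|f\|_2^2\le CR^4e^{-\lambda t}$. Integrating Eq. (S5) for that field, with the smaller of the two rates as $\lambda$, gives

$$E(t)\le C(R^2+tR^4\ln R)e^{-\lambda t}\le CR^7e^{-\lambda t/2}.$$

This last bound therefore holds for every field and every coupling.

If $|u-u_*|=\eta$ at some point, (H3) gives $|u-u_*|\ge\eta/2$ on a disc of radius $c\eta$. Hence

$$\|u-u_*\|_\infty^4\le C\|u-u_*\|_2^2\le CR^2E,$$

which proves Eq. (5). ∎

### PROOF OF THEOREM 2

We adapt the growing-disc construction of [15] and the weighted-energy method of Jerrard and Soner [10].

It suffices to treat Eq. (S1) with $f=0$ and $\mathcal N$ a curve. For one-way coupling, use the master field if its sign is $\sigma=1$. Otherwise start the master at zero. It then stays zero, and the other field is uncoupled with $\sigma=1$. Define $K,\theta,\chi$ as in Lemma 2, with $\theta(u_*)=0$, and extend $u$ by $u_*$ outside $\Omega$.

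*Initial state.* Let $a_\pm=\pm R/2$ in the $\zeta$-plane. Take $u\in\mathcal N$ with phase $\theta=\arg[(\zeta-a_+)/(\zeta-a_-)]$. Cut the phase off smoothly to zero across $3R/4<|x|<7R/8$, and cut $u$ off smoothly to zero inside the unit discs around $a_\pm$. Then

$$E(0)\le2\pi K\ln R+C,\qquad e(x,0)\le C\big(1+\min_\pm|x-a_\pm|\big)^{-2}.\tag{S6}$$

These data are bounded in $C^2$ and constant near $\partial\Omega$, so (H3) holds from $t=0$.

Let $\beta=\chi\,d\theta$, and define the vorticity $J=d\beta(\partial_1u,\partial_2u)$. It is bounded and supported in $Z=\{\rho\ge\rho_0/2\}$, so $\int|J|\le Cw$. Its integral over a disc whose boundary avoids $Z$ is $2\pi$ times the winding number of $\theta$. The dipole moment $\Pi=(2\pi)^{-1}\int xJ$ is continuous in time, and $|\Pi(0)|=R+O(1)$.

*States with $|\Pi|\ge R/2$.* Fix a time at which this holds. By (H3), each point of $Z$ is the center of a disc of fixed radius on which $W\ge c$. Hence at most $Cw$ unit discs cover $Z$.

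Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. Between mergers, let all radii grow in proportion to $e^s$, for $s\ge0$. At stage $s$ every radius lies between $e^s$ and $Cwe^s$. If the discs have centers $b_i$ and winding numbers $k_i$, then

$$\sum_ik_i=0,\qquad\Big|\Pi-\sum_ik_ib_i\Big|\le Cw^2e^s.\tag{S7}$$

Call a disc *charged* if $k_i\ne0$, and let $n(s)$ count the charged discs. By Eq. (S7), $n(s)\ge2$ for $0\le s\le s_*=\ln(cR/w^2)$.

Outside $Z$ we have $|\nabla u|^2\ge K|\nabla\theta|^2/(1+C\rho)$. For any $r\ge1$, two applications of Young's inequality give

$$e-\frac W2\ge\frac{K|\nabla\theta|}r-\frac{K(1+C\rho)}{2r^2}+\frac W2\ge\frac{K|\nabla\theta|}r-\frac K{2r^2}-\frac C{r^4}.$$

Around a charged circle of radius $r$, the right side integrates to at least $\pi K/r-C/r^3$. Since $dr=r\,ds$, each charged disc sweeps up at least $(\pi K-Ce^{-2s})_+\,ds$ of the nonnegative density $e-W/2$. The swept annuli are disjoint, so

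$$E\ge\frac w2+2\pi K\ln\frac R{w^2}-C+\int_0^{(s_*)_+}(n(s)-2)(\pi K-Ce^{-2s})_+\,ds.$$

Compare this with $E\le E(0)$ and Eq. (S6). Since $w/2-4\pi K\ln w$ is bounded below and tends to infinity with $w$,

$$w\le C,\qquad E\ge2\pi K\ln R-C\ge E(0)-C.\tag{S8}$$

Also $s_*\ge\ln R-C$, and the set of $s\in[0,s_*]$ with $n(s)\ge3$ has length at most $C$.

Let $\delta$ be a small constant, and let $R$ be large depending on $\delta$. There is a stage $s\in[\ln(\delta R)-C,\ln(\delta R)]$ with exactly two charged discs. Their radii are at most $C\delta R$, and their windings are $\pm k$ with $1\le k\le C$. Each contains a charged disc of every earlier stage, so each carries energy at least $\pi K\ln R-C_\delta$. The energy outside the two discs is therefore at most $C_\delta$.

*Slow motion.* Choose $\phi$ as in Lemma 2 with three properties. It equals $|x-a_\pm|^2/2$ within distance $R/10$ of $a_\pm$. It is at least $R^2/200$ elsewhere. It is constant where both distances exceed $R/5$. Put $Y=\int\phi e$, so that $Y(0)\le CR^2$ by Eq. (S6).

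Let $[0,t_1]$ be the maximal interval on which

$$|\Pi|\ge R/2\quad\text{and}\quad Y\le\delta^2R^2\ln R.$$

It is bounded, by Theorem 1. On this interval each of the two charged discs contains a point where $\phi\le C\delta^2R^2$, so it lies within $C\delta R$ of $a_+$ or $a_-$. If both were near the same point, Eq. (S7) would give $|\Pi|\le C\delta R$. Fix $\delta$ small enough to exclude this. Then one disc lies near each point, and Eq. (S7) gives $|\Pi|\ge3R/4$. Consequently the interval can end only with $Y(t_1)=\delta^2R^2\ln R$.

On the two discs, $T_{ij}\partial_{ij}\phi=-2W\le0$. Elsewhere $|T_{ij}\partial_{ij}\phi|\le Ce$. Hence $\int T_{ij}\partial_{ij}\phi\le C$. Equations (S8) and (S5) give

$$\int_0^{t_1}D\,dt\le C,\qquad\int_0^{t_1}P\,dt\le4F(0)\le CR^2\ln R.$$

The boundary term in Eq. (S4) vanishes, and $|A_\phi|\le CR\ln R$. Integrating Eq. (S4) and using the Cauchy-Schwarz inequality, we find

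$$\delta^2R^2\ln R=Y(t_1)\le Ct_1+CR^2(\ln R)^{1/2}.$$

Thus $t_1\ge cR^2\ln R$ for large $R$. Until $t_1$ the two charged discs exist, so $\|u-u_*\|_\infty\ge c$. The energy statement is Eq. (S8). ∎

### PROOF OF PROPOSITION 3

The field $Q\equiv1$ is stationary, and $M$ stays real. With $M=-\sqrt5\,v$, one Euler step is

$$v\mapsto v+0.01\,[\mathcal Lv+5v-5v^3].$$

Let $\Sigma_1$ and $\Sigma_2$ be the sums of $v$ over the four nearest and the four diagonal neighbors. The five-point Laplacian is $\mathcal Lv=\Sigma_1-4v$. The nine-point Laplacian is $\mathcal Lv=\frac23\Sigma_1+\frac16\Sigma_2-\frac{10}3v$.

For $|v|\le1$ the step is nondecreasing in every site value, because the neighbor weights are nonnegative and the diagonal derivative is at least $0.86$. It fixes $v\equiv\pm1$, so it preserves $|v|\le1$.

Center the block at the origin, and define a barrier $\underline v(i,j)$ by Table S1. The last two columns show that $\mathcal L\underline v+5\underline v-5\underline v^3\ge0$ at every site. Initially $v\ge\underline v$, and by monotonicity this holds after every step. In particular $v\ge0.87$ for $|i|,|j|\le2$. ∎

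| $(\lvert i\rvert,\lvert j\rvert)$, in either order | $\underline v$ | least $\Sigma_1$ | least $\Sigma_2$ | five-point | nine-point |
|---|---|---|---|---|---|
| $(\le2,\le2)$ | 0.87 | 2.44 | 1.47 | 0.017 | 0.029 |
| $(\le1,3)$ | 0.70 | 1.02 | −0.06 | 0.005 | 0.121 |
| $(2,3)$ | 0.35 | −0.13 | −0.68 | 0.005 | 0.168 |
| $(3,3)$ | −0.80 | −1.30 | −1.93 | 0.460 | 0.038 |
| $(\le2,4)$ | −0.90 | −2.55 | −2.10 | 0.195 | 0.095 |
| all other sites | −1 | −4 | −4 | 0 | 0 |

*Table S1. The pinning barrier. The last two columns are lower bounds on $\mathcal L\underline v+5\underline v-5\underline v^3$, obtained by substituting the preceding three columns.*
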